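\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Lb}{\mathcal L_b}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\re}{Re}
\let\la=\lambda
\let\e=\varepsilon
\let\si=\sigma
\let\ka=\kappa

\begin{document}

\title{Commutators of arbitrary operators and $BMO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bounded operators on $L^2(\R^n)$ whose commutators satisfy the lower bound in Bloom's theorem. No kernel is assumed. The criterion is an isoperimetric inequality, and it yields lower bounds of all orders for complex symbols. For Calder\'on-Zygmund operators, and for Fourier multipliers whose commutators with $BMO$ functions are bounded, it takes an explicit form.
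\end{abstract}

\keywords{Commutators, weighted $BMO$, isoperimetric inequality, Fourier multipliers.}
\subjclass[2020]{42B20, 42B15, 47B47}

\maketitle

\section{Introduction}

Let $T$ be a bounded linear operator on $L^2(\R^n)$, and let $b$ be a complex-valued measurable function. Set
$$T_b^1=[b,T]=bT-Tb,\qquad T_b^m=[b,T_b^{m-1}]\quad(m\ge 2).$$
These operators are defined on the class $\Lb$ of bounded, compactly supported $f$ such that $b$ is bounded on $\{f\ne0\}$. All norms of $T_b^m$ are computed on this class, so no integrability of $b$ is required in advance.

For which $T$ does the boundedness of $T_b^m$ force $b$ to lie in $BMO$, or in its weighted version? We give a necessary and sufficient condition.

Write $\langle f,g\rangle=\int fg$. For a bounded measurable set $A$, let $\|T_b^m\|_{L^p(A)\to L^q(A)}$ be the supremum of $|\langle T_b^mf,g\rangle|$ over $f,g\in\Lb$ that vanish outside $A$ and satisfy $\|f\|_p,\|g\|_{q'}\le1$. We abbreviate
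$$\|S\|_A=\|S\|_{L^\infty(A)\to L^1(A)}=\sup_{|f|,|g|\le\chi_A}|\langle Sf,g\rangle|.$$
Since
\begin{equation}\label{blocks}
[\chi_E,T]=\chi_ET\chi_{E^c}-\chi_{E^c}T\chi_E,
\end{equation}
the quantity $\|[\chi_E,T]\|_A$ measures how much $T$ carries across the boundary of $E$ inside $A$. It will play the role of a perimeter. We call $T$ \emph{isoperimetric} if there are $\ka\ge1$ and $c>0$ such that for every cube $Q$ and every measurable set $E\subset\R^n$,
\begin{equation}\label{iso}
|E\cap Q|=\tfrac12|Q|\quad\Longrightarrow\quad\|[\chi_E,T]\|_{\ka Q}\ge c|Q|.
\end{equation}

Our main result is the following.

\begin{theorem}\label{main}
For a bounded linear operator $T$ on $L^2(\R^n)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $T$ is isoperimetric.

\item[(ii)] There is $\ka\ge1$ with the following property. If $m\in\N$, $1\le q<p\le\infty$ and $\frac1r=\frac1q-\frac1p$, then for all cubes $Q$ and all measurable $b$,
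\begin{equation}\label{poin}
\inf_{z\in\C}\|b-z\|_{L^{mr}(Q)}^m\le C\|T_b^m\|_{L^p(\ka Q)\to L^q(\ka Q)},
\end{equation}
with $C$ independent of $Q$ and $b$.

\item[(iii)] For all $m\in\N$, $1<p<\infty$ and $\mu,\la\in A_p$, the estimate
$$\|T_b^m\chi_F\|_{L^{p,\infty}(\la)}\le N\mu(F)^{1/p}\qquad(\chi_F\in\Lb)$$
implies that $b\in BMO_{\nu^{1/m}}$, where $\nu=(\mu/\la)^{1/p}$, and
$$\|b\|_{BMO_{\nu^{1/m}}}^m\le CN.$$
Here $C$ depends on the weights only through an upper bound for $[\mu]_{A_p}$ and $[\la]_{A_p}$.

\item[(iv)] There are $m\in\N$ and $C$ such that for all measurable sets $E$ and all weights $w$ with $[w]_{A_2}\le2$,
$$\|\chi_E\|_{BMO_{w^{1/m}}}^m\le C\|T_{\chi_E}^m\|_{L^2(w)\to L^2(w^{-1})}.$$
\end{enumerate}
\end{theorem}

Cubes have sides parallel to the axes, $\ell_Q$ is the side length of $Q$, and $\ka Q$ is the concentric dilate. We write $f_Q$ for the mean of $f$ over $Q$ and $w(Q)$ for $\int_Qw$. As usual,
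$$\|b\|_{BMO_w}=\sup_Q\frac1{w(Q)}\int_Q|b-b_Q|,\qquad [w]_{A_p}=\sup_Qw_Q\big((w^{1-p'})_Q\big)^{p-1}.$$
An operator norm without a subscript is the norm on $L^2(\R^n)$.

The unweighted problem has the same answer as soon as the upper bound holds, that is, when
\begin{equation}\label{U}
[b,T]\text{ is bounded on }L^2\text{ for every }b\in BMO.
\end{equation}

\begin{theorem}\label{unw}
Assume \eqref{U}. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $T$ is isoperimetric.
\item[(ii)] If $b\in L^2_{\rm loc}$ and $[b,T]$ is bounded on $L^2$, then $b\in BMO$.
\item[(iii)] $\|b\|_{BMO}\le C\|[b,T]\|$ for all $b\in L^\infty$.
\end{enumerate}
\end{theorem}

Thus, if the first order commutators of an operator characterize $BMO$ on $L^2$, then the weighted, iterated and off-diagonal lower bounds of Theorem \ref{main} hold automatically.

For two large classes of operators the criterion can be made explicit. By a Calder\'on-Zygmund operator we mean an $L^2$ bounded operator such that $Tf(x)=\int K(x,y)f(y)\,dy$ off the support of $f$, where $|K(x,y)|\le C|x-y|^{-n}$ and
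$$|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\omega\Big(\frac{|x-x'|}{|x-y|}\Big)\frac1{|x-y|^n}$$
for $|x-y|>2|x-x'|$, with $\omega(t)\to0$ as $t\to0$.

\begin{theorem}\label{cz}
A Calder\'on-Zygmund operator is isoperimetric if and only if there are $\ka\ge1$ and $c>0$ such that
\begin{equation}\label{ker}
\int_{\ka Q\cap E}\int_{\ka Q\setminus E}\big(|K(x,y)|+|K(y,x)|\big)\chi_{\{|x-y|>\ell_Q/\ka\}}\,dy\,dx\ge c|Q|
\end{equation}
whenever $|E\cap Q|=\frac12|Q|$.
\end{theorem}

\begin{theorem}\label{mult}
Let $\widehat{Tf}=\si\widehat f$ with $\si\in L^\infty(\R^n)$, and assume \eqref{U}. Then $T$ is isoperimetric if and only if $\si$ oscillates at every scale:
\begin{equation}\label{sym}
\inf_{\rho>0}\ \sup_{\ell_Q=\rho}\ \frac1{|Q|}\int_Q|\si-\si_Q|>0.
\end{equation}
\end{theorem}

\begin{remark}
If $\int_0^1\omega(t)\frac{dt}t<\infty$, then the Bloom upper bound holds for all orders \cite[Theorem 1.1(i)]{LOR}. For such operators, \eqref{ker} is therefore necessary and sufficient for the two-sided Bloom theorem. Condition \eqref{U} also holds for Mikhlin-H\"ormander multipliers and for Marcinkiewicz multipliers on the line, by \cite{KW,Ku} combined with \cite{ABKP}.
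\end{remark}

Let us compare these results with earlier work.

\begin{list}{\labelitemi}{\leftmargin=1em}
\item The necessity of $BMO$ is due to Coifman, Rochberg and Weiss \cite{CRW} for the family of Riesz transforms, and to Janson \cite{J} and Uchiyama \cite{U} for a single regular homogeneous kernel. The two-weight theorem is due to Bloom \cite{B} on the line and to Holmes, Lacey and Wick \cite{HLW} on $\R^n$.

\item Lerner, Ombrosi and Rivera-R\'{\i}os \cite{LOR} deduced $b\in BMO_{\nu^{1/m}}$ from a restricted strong type bound, for real $b$, all $m$, and homogeneous kernels that keep their sign and are non-trivial on an open cone. They asked how far the assumption on the kernel can be relaxed.

\item Hyt\"onen \cite{H} treated non-degenerate Calder\'on-Zygmund kernels and all non-zero homogeneous kernels that are integrable on the sphere, for all pairs of exponents; see also \cite{GLW}. For $m\ge2$ his symbols are real. This restriction was recently removed by J.~Li and K.~Li \cite{LL}. Commutators along monomial curves lead to an anisotropic $BMO$ and are not considered here; see \cite{LZ}.
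\end{list}

All of these theorems give sufficient conditions on a kernel. To our knowledge, the following points are new.

\begin{list}{\labelitemi}{\leftmargin=1em}
\item The condition is necessary as well as sufficient, and $T$ need not have a kernel or any invariance.
\item Even for smooth kernels, \eqref{ker} is strictly weaker than the non-degeneracy condition of \cite{H} (Remark \ref{nondeg}).
\item Theorems \ref{unw} and \ref{mult} reach operators without pointwise kernel bounds, such as Marcinkiewicz multipliers and the Riesz transforms of complex elliptic operators (Examples \ref{lp} and \ref{kato}).
\end{list}

In one respect our setting is narrower. We assume that $T$ is bounded on $L^2$, which is not needed for the rough kernels in \cite{LOR,H}.

The implication (i)$\Rightarrow$(ii) of Theorem \ref{main} is modelled on the classical passage from isoperimetric to Poincar\'e inequalities \cite{M}. We take the reduction to local mean oscillations from \cite{LOR}, and the use of random signs from \cite{H}. The converse rests on Grothendieck's theorem.

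Section \ref{prel} collects the tools. Theorem \ref{main} is proved in Section \ref{pf1}, and the other three theorems in Section \ref{pf2}. Section \ref{rem} contains consequences and examples.

\section{Preliminaries}\label{prel}

Conjugating $T$ by a translation or a dilation preserves each of the properties above, with the same constants. We will often use this to normalize a cube.

\subsection{Weights}
We use the following standard facts (see \cite[Ch.~7]{G}). If $w\in A_p$, then $w$ is doubling, $\log w\in BMO$, and $w\in A_s$ for some $1<s<p$. The constants involved depend only on $n$, $p$ and an upper bound for $[w]_{A_p}$. By Jensen's inequality,
\begin{equation}\label{jensen}
\exp\big((\log w)_Q\big)\le w_Q\le[w]_{A_p}\exp\big((\log w)_Q\big),
\end{equation}
and $[w^\delta]_{A_2}\le[w]_{A_2}^\delta$ for $0<\delta\le1$. A quotient of two $A_1$ weights is in $A_2$.

Let $M$ be the Hardy-Littlewood maximal operator. By the Coifman-Rochberg theorem \cite{CR} and Kolmogorov's inequality, every non-zero $f\in L^1$ satisfies
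\begin{equation}\label{cr}
[(Mf)^{1/2}]_{A_1}+\|\log Mf\|_{BMO}\le C_n,\qquad \big((Mf)^{1/2}\big)_Q\le C_n\Big(\frac{\|f\|_1}{|Q|}\Big)^{1/2}.
\end{equation}

\subsection{Sparse families and local oscillations}
A family $\mathcal S$ of cubes is sparse if there are pairwise disjoint sets $E_P\subset P$, $P\in\mathcal S$, with $|E_P|\ge\frac12|P|$. For such a family, $a_P\ge0$ and $1\le s<\infty$,
\begin{equation}\label{sparse}
\Big\|\sum_{P\in\mathcal S}a_P\chi_P\Big\|_s^s\le C_{n,s}\sum_{P\in\mathcal S}a_P^s|P|.
\end{equation}
Indeed, $\sum a_P\int_P|h|\le2\sum a_P\int_{E_P}Mh$, and $M$ is bounded on $L^{s'}$.

For a real measurable function $u$, let $\med_Qu$ be a median of $u$ on $Q$, and set
$$\osc(u;Q)=\inf_{t\in\R}\big((u-t)\chi_Q\big)^*\big(2^{-n-2}|Q|\big),$$
where $*$ denotes the non-increasing rearrangement. By Lerner's formula \cite{L}, in the form given by Hyt\"onen \cite{H2}, there is a sparse family $\mathcal S$ of dyadic subcubes of $Q$ such that
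\begin{equation}\label{lerner}
|u-\med_Qu|\le2\sum_{P\in\mathcal S}\osc(u;P)\chi_P\quad\text{a.e. on }Q.
\end{equation}

\subsection{The norms $\|\cdot\|_A$}
If $\e_j$ are independent random signs, then for any linear $S$ and any finite sums,
\begin{equation}\label{signs}
\sum_j\langle Sf_j,g_j\rangle=\mathbb E\Big\langle S\sum_j\e_jf_j,\sum_j\e_jg_j\Big\rangle.
\end{equation}

\begin{lemma}\label{cut}
Let $S$ be bounded on $L^2$, and let $A$ be a bounded measurable set.
\begin{enumerate}
\item[(a)] If $A'\subset A$, then $\|S\|_A\le\|S\|_{A'}+2\|S\|\,|A|^{1/2}|A\setminus A'|^{1/2}$.
\item[(b)] If the sets $A_j\subset A$ are pairwise disjoint, then $\sum_j\|S\|_{A_j}\le\|S\|_A$.
\item[(c)] For every $\theta>0$ there is $H\subset A$ with $|H|\le2\theta$ and
$$\|\chi_{A\setminus H}S\chi_{A\setminus H}\|\le K_G\theta^{-1}\|S\|_A,$$
where $K_G$ is an absolute constant.
\end{enumerate}
\end{lemma}

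\begin{proof}
Part (a) follows by splitting both test functions along $A'$. Part (b) follows from \eqref{signs}, after rotating each $g_j$ so that $\langle Sf_j,g_j\rangle\ge0$.

For (c), apply Grothendieck's theorem \cite[Section 2]{P} to the bilinear form $\langle Sf,g\rangle$ on the commutative $C^*$-algebra $L^\infty(A)$. It gives two states whose sum $\pi$ satisfies
$$|\langle Sf,g\rangle|\le K_G\|S\|_A\,\pi(|f|^2)^{1/2}\pi(|g|^2)^{1/2}.$$
Take a maximal family of disjoint sets $F_j\subset A$ with $\pi(\chi_{F_j})>|F_j|/\theta$. These sets have positive measure, so the family is countable. Their union $H$ satisfies $|H|\le\theta\pi(1)=2\theta$. By maximality, $\pi(\chi_F)\le|F|/\theta$ for every $F\subset A\setminus H$. Hence $\pi(|f|^2)\le\|f\|_2^2/\theta$ for bounded $f$ vanishing outside $A\setminus H$, and (c) follows.
\end{proof}

The next lemma recovers $T$ from $T_b^m$ between two sets on which the values of $b$ are separated. The idea is Heinz's solution of the operator equation $AX-XB=Y$ by a Laplace transform \cite{He}. Only the real part of $b$ enters the hypothesis, and this is why complex symbols cause no difficulty.

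\begin{lemma}\label{sep}
Let $b$ be bounded on a bounded set $A$, and let $|f|,|g|\le\chi_A$. Suppose that $\re b\le t$ on $\{f\ne0\}$ and $\re b\ge t+s$ on $\{g\ne0\}$, where $s>0$. Then
$$|\langle Tf,g\rangle|\le s^{-m}\|T_b^m\|_A.$$
\end{lemma}

\begin{proof}
Subtracting a constant from $b$, we may assume that $t=0$. For $\tau\ge0$ set $f_\tau=e^{\tau b}f$ and $g_\tau=e^{-\tau b}g$. Then $|f_\tau|\le\chi_A$ and $|g_\tau|\le e^{-\tau s}\chi_A$. The function $\Phi(\tau)=\langle Tf_\tau,g_\tau\rangle$ satisfies
$$\Phi^{(k)}(\tau)=(-1)^k\langle T_b^kf_\tau,g_\tau\rangle\qquad(k\ge1),$$
so $\Phi$ and all its derivatives decay exponentially. Integration by parts gives
\[
|\Phi(0)|=\Big|\int_0^\infty\frac{\tau^{m-1}\Phi^{(m)}(\tau)}{(m-1)!}\,d\tau\Big|\le\|T_b^m\|_A\int_0^\infty\frac{\tau^{m-1}e^{-\tau s}}{(m-1)!}\,d\tau=s^{-m}\|T_b^m\|_A.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf1}

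\subsection{Proof that (i) implies (ii)}
Let $\ka$ and $c$ be as in \eqref{iso}. The main step is the following local estimate.

\begin{prop}\label{local}
There are $\eta>0$ and $C_0$, depending only on $n,\ka,c$ and $\|T\|$, such that the following holds. Let $Q$ be a cube, and let $A\subset\ka Q$ satisfy $|\ka Q\setminus A|\le\eta|Q|$. If $b$ is bounded on $A$, then for every $m\in\N$,
$$\osc(\re b;Q)^m|Q|\le C_0^m\|T_b^m\|_A.$$
\end{prop}

We first deduce \eqref{poin}. Let $\mathcal N<\infty$ be the norm on its right-hand side. Replacing $b$ by $-ib$ does not change $\mathcal N$, so it is enough to estimate $u=\re b$. Take $\mathcal S$ from \eqref{lerner}, and put $a_P=\osc(u;P)^{mr}$. By \eqref{sparse} with $s=mr$, it suffices to show that
\begin{equation}\label{goal}
\sum_ia_{P_i}|P_i|\le C\mathcal N^r
\end{equation}
for every finite list of distinct cubes $P_i\in\mathcal S$ with $a_{P_i}>0$. We order the list by non-decreasing size. Note that $\ka P_i\subset\ka Q$.

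If $j<i$ and $\ka P_j$ meets $\ka P_i$, then $P_j\subset3\ka P_i$. By sparseness, the sum of $|\ka P_j|$ over all such $j$ is at most $2(3\ka^2)^n|P_i|$. Fix an integer $L\ge4(3\ka^2)^n/\eta$, and colour the indices one after another with $L$ colours. Give $i$ a colour whose contribution to the sum just described is at most $\frac\eta2|P_i|$. Now set
$$A_i=\big(\ka P_i\cap\{|b|\le R\}\big)\setminus\bigcup\{\ka P_j:\ j<i,\ j\text{ has the colour of }i\}.$$
For $R$ large we have $|\ka P_i\setminus A_i|\le\eta|P_i|$ for all $i$. Sets $A_i$ of the same colour are disjoint.

By Proposition \ref{local}, there are $f_i,g_i$ with $|f_i|,|g_i|\le\chi_{A_i}$ such that $\langle T_b^mf_i,g_i\rangle$ is positive and
$$a_{P_i}^{1/r}|P_i|\le2C_0^m\langle T_b^mf_i,g_i\rangle.$$
Let $X$ be the part of the sum in \eqref{goal} that comes from one colour. Summing over this colour, put
$$f=\sum_i\e_ia_{P_i}^{1/p}f_i,\qquad g=\sum_i\e_ia_{P_i}^{1/q'}g_i.$$
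By disjointness, $\|f\|_p\le(\ka^nX)^{1/p}$ and $\|g\|_{q'}\le(\ka^nX)^{1/q'}$. Since $\frac1p+\frac1{q'}=1-\frac1r$, identity \eqref{signs} gives
$$X\le2C_0^m\,\mathbb E\langle T_b^mf,g\rangle\le2C_0^m\mathcal N(\ka^nX)^{1-1/r}.$$
Hence $X\le C\mathcal N^r$. Summing over the colours proves \eqref{goal}, and so \eqref{poin}. The constant depends on $T$ only through $\ka$, $c$ and $\|T\|$.

\begin{proof}[Proof of Proposition \ref{local}]
We begin by upgrading \eqref{iso} to
\begin{equation}\label{lin}
\|[\chi_E,T]\|_{\ka Q}\ge c(5\ka)^{-n}\min\big(|Q\cap E|,|Q\setminus E|\big)
\end{equation}
for all $E$. Passing to $E^c$ if necessary, assume that $|Q\cap E|\le\frac12|Q|$. Let $x\in Q$ be a density point of $E$. The density of $E$ in the cube $x+t(Q-x)$ is continuous in $t\in(0,1]$ and tends to $1$ as $t\to0$. So $x$ lies in a cube $P_x\subset Q$ in which $E$ has density exactly $\frac12$. By the Vitali lemma, there is a sequence $P_j$ of these cubes such that the $\ka P_j\subset\ka Q$ are disjoint and the $5\ka P_j$ cover almost all of $Q\cap E$. Then \eqref{iso} and Lemma \ref{cut}(b) yield
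$$c(5\ka)^{-n}|Q\cap E|\le c\sum_j|P_j|\le\sum_j\|[\chi_E,T]\|_{\ka P_j}\le\|[\chi_E,T]\|_{\ka Q},$$
which is \eqref{lin}.

Put $c_1=2^{-n-3}c(5\ka)^{-n}$. Choose $J\in\N$ with $4\|T\|\ka^n(2/J)^{1/2}\le c_1/2$, and set $\eta=\ka^n/J$.

Let $u=\re b$ and $t_0=\med_Qu$, and assume that $\gamma=\osc(u;Q)>0$. Then
$$|\{x\in Q:|u(x)-t_0|>\gamma/2\}|\ge2^{-n-2}|Q|.$$
Replacing $b$ by $-b$ if necessary, we may assume that $u>t_0+\gamma/2$ on a subset of $Q$ of measure at least $2^{-n-3}|Q|$. Also, $u\le t_0$ on at least half of $Q$. Therefore, by \eqref{lin},
\begin{equation}\label{levels}
\|[\chi_{\{u>t\}},T]\|_{\ka Q}\ge c_1|Q|\qquad(t_0\le t\le t_0+\gamma/2).
\end{equation}

Divide $(t_0,t_0+\gamma/2]$ into $J$ intervals of length $s=\gamma/(2J)$. One of them, say $(t,t+s]$, satisfies
$$|\{x\in\ka Q:t<u(x)\le t+s\}|\le|\ka Q|/J.$$
Set $E=\{u>t\}$ and $A'=A\setminus\{t<u\le t+s\}$. Then $|\ka Q\setminus A'|\le2|\ka Q|/J$. By \eqref{levels}, Lemma \ref{cut}(a) and the choice of $J$,
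$$\|[\chi_E,T]\|_{A'}\ge\tfrac12c_1|Q|.$$
On the other hand, $u\le t$ on $A'\setminus E$ and $u>t+s$ on $A'\cap E$. Apply Lemma \ref{sep} with $b$ to the first term of \eqref{blocks}, and with $-b$ to the second. This gives
$$\|[\chi_E,T]\|_{A'}\le2s^{-m}\|T_b^m\|_A.$$
Hence $\gamma^m|Q|\le4c_1^{-1}(2J)^m\|T_b^m\|_A$, as required.
\end{proof}

\subsection{Proof that (ii) implies (iii), and (iii) implies (iv)}
Let $P=\ka Q$, and choose $1<s<p$ with $\la\in A_s$. By the $A_s$ condition and Kolmogorov's inequality,
$$\frac1{|P|}\int_P|h|\le C\Big(\frac1{\la(P)}\int_P|h|^s\la\Big)^{1/s}\le C\la(P)^{-1/p}\|h\|_{L^{p,\infty}(\la)}.$$
Any $f\in\Lb$ with $0\le f\le\chi_P$ can be written as $\sum_{j\ge1}2^{-j}\chi_{F_j}$ with $F_j\subset\{f\ne0\}$. Thus the hypothesis of (iii) and the doubling property of $\mu$ give
$$\|T_b^m\|_P\le4\sup_{F\subset P,\ \chi_F\in\Lb}\int_P|T_b^m\chi_F|\le CN|Q|\Big(\frac{\mu_Q}{\la_Q}\Big)^{1/p}.$$
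By \eqref{jensen},
$$(\mu_Q/\la_Q)^{1/(pm)}\le C\exp\big((\log\nu^{1/m})_Q\big)\le C(\nu^{1/m})_Q.$$
Now use \eqref{poin} with $L^\infty$ and $L^1$, so that $r=1$. We obtain $b\in L^m(Q)$ and
$$\frac1{|Q|}\int_Q|b-b_Q|\le2\inf_z\Big(\frac1{|Q|}\int_Q|b-z|^m\Big)^{1/m}\le CN^{1/m}(\nu^{1/m})_Q.$$
This is (iii). To get (iv), take $p=2$, $\mu=w$ and $\la=w^{-1}$.

\subsection{Proof that (iv) implies (i)}
If \eqref{iso} fails, then some commutator $[\chi_E,T]$ is small in $L^2$ on a large set $G$, and an $A_2$ weight can be used to suppress the complement of $G$. The precise statement is as follows.

\begin{prop}\label{bad}
Suppose that $T$ is not isoperimetric. For every $R\ge4$ and every ball $B$, there are a cube $Q$, measurable sets $E$ and $G$, and a weight $v\ge1$ such that
\begin{enumerate}
\item[(a)] $|E\cap Q|=\frac12|Q|$ and $|G\cap B|\le1/R$;
\item[(b)] $\|\chi_G[\chi_E,T]\chi_G\|\le K_G/R$;
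\item[(c)] $[v]_{A_2}\le C_n$, $v_Q\le C_n$, and $v\ge\sqrt{R/2}$ a.e. outside $G$.
\end{enumerate}
\end{prop}

Assume that (i) fails, and take these objects for a large $R$ and any $B$. Fix $\delta=\delta(n)\in(0,1]$ with $C_n^\delta\le2$, and put $w=v^\delta$. Then $[w]_{A_2}\le2$. Since $w^{1/m}\le v$, we have
$$\|\chi_E\|_{BMO_{w^{1/m}}}\ge\frac{|Q|/2}{v(Q)}\ge\frac1{2C_n}.$$
Let $S=[\chi_E,T]$. As $T^m_{\chi_E}=\chi_ET\chi_{E^c}+(-1)^m\chi_{E^c}T\chi_E$, we have $|T^m_{\chi_E}f|=|Sf|$. Using $w\ge1$ together with (b) and (c), we find
$$\|T_{\chi_E}^m\|_{L^2(w)\to L^2(w^{-1})}=\|w^{-1/2}Sw^{-1/2}\|\le\frac{K_G}R+4\|T\|\Big(\frac2R\Big)^{\delta/4}.$$
The right-hand side tends to $0$ as $R\to\infty$, so (iv) fails.

\begin{proof}[Proof of Proposition \ref{bad}]
We claim that for all $R\ge1$ and $\e,\tau>0$ there are $Q$ and $E$ with
\begin{equation}\label{extreme}
|E\cap Q|=\tfrac12|Q|,\qquad\|[\chi_E,T]\|_{RQ}\le\e|Q|,\qquad|Q|\notin(\tau,1/\tau).
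\end{equation}
Take $J\in\N$ with $J^{-n}\le\tau^2$. Since \eqref{iso} fails, there are $Q$ and $E$ satisfying the first two conditions with $\e J^{-n}$ in place of $\e$. If $|Q|\ge1/\tau$, we are done. Otherwise, divide $Q$ into $J^n$ equal cubes. The density of $E$ is at most $\frac12$ in one of them and at least $\frac12$ in one of them. Sliding the first to the second, we find a subcube of measure $J^{-n}|Q|\le\tau$ in which the density is $\frac12$. This subcube satisfies \eqref{extreme}.

Apply \eqref{extreme} with $\e=R^{-2}$ and with $\tau$ so small that $R^n\tau\le1/R$ and $\tau|B|\le1/R$. Lemma \ref{cut}(c), with $A=RQ$ and $\theta=|Q|/R$, gives a set $H_0$ with $|H_0|\le2|Q|/R$ such that (b) holds for every $G\subset RQ\setminus H_0$.

Put $H=H_0$ if $|Q|\le\tau$, and $H=H_0\cup B$ if $|Q|\ge1/\tau$. In both cases $|H|\le3|Q|/R$, and $G=RQ\setminus H$ satisfies (a) and (b). With $x_Q$ the centre of $Q$, define
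$$v(x)=\Big(1+\frac{|x-x_Q|}{\ell_Q}\Big)^{1/2}\max\big(1,R\,M\chi_H(x)\big)^{1/2}.$$
The first factor is the reciprocal of an $A_1$ weight. The second is an $A_1$ weight by \eqref{cr}. Both constants depend only on $n$, so $[v]_{A_2}\le C_n$. The bound $v_Q\le C_n$ follows from \eqref{cr} and $R|H|\le3|Q|$. Finally, the first factor is at least $\sqrt{R/2}$ outside $RQ$, and the second equals $\sqrt R$ a.e. on $H$.
\end{proof}

\section{Proofs of Theorems \ref{unw}, \ref{cz} and \ref{mult}}\label{pf2}

Let $T^t$ denote the transpose of $T$. For $b\in L^2_{\rm loc}$, the form
\begin{equation}\label{form}
\langle[b,T]f,g\rangle=\int b\,(g\,Tf-f\,T^tg)
\end{equation}
is defined for all bounded, compactly supported $f,g$, and it is continuous in $b\in L^2_{\rm loc}$. An $L^2$ bound on $\Lb$ extends to all such $f,g$ by dominated convergence. By the uniform boundedness principle, \eqref{U} is equivalent to
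\begin{equation}\label{Uq}
\|[b,T]\|\le C\|b\|_{BMO}.
\end{equation}

\subsection{Proof of Theorem \ref{unw}}
By Theorem \ref{main}, (i) implies both (ii) and (iii).

Conversely, each of (ii) and (iii) implies that for some ball $B$,
\begin{equation}\label{graph}
\|b\|_{BMO}\le C\big(\|[b,T]\|+\|b\|_{L^2(B)}\big)\qquad(b\in L^\infty).
\end{equation}
For (iii) this is obvious. For (ii), consider the space of $b\in L^2_{\rm loc}$ with $\|[b,T]\|<\infty$, equipped with the seminorms $\|[b,T]\|$ and $\|b\|_{L^2(B(0,k))}$, $k\in\N$. By \eqref{form}, the first seminorm is lower semicontinuous on $L^2_{\rm loc}$, so this is a Fr\'echet space. Its natural map into $BMO/\C$ has closed graph, and \eqref{graph} follows.

Suppose that $T$ is not isoperimetric. Apply Proposition \ref{bad} with this ball $B$ and a large $R$. We use a logarithmic cutoff, as in \cite{GJ}:
$$\phi=\Big(1-\frac{\log v}{\log\sqrt{R/2}}\Big)_+,\qquad b=\phi^2\chi_E.$$
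By (c), we have $0\le\phi\le\chi_G$ a.e. and
$$\|\phi\|_{BMO}+(1-\phi)_Q\le C/\log R.$$
Since $|b-\chi_E|\le2(1-\phi)$, it follows that $\|b\|_{BMO}\ge\frac12-C/\log R$. By (a), $\|b\|_{L^2(B)}\le R^{-1/2}$. Finally,
$$[b,T]=\phi\chi_E[\phi,T]+\phi[\chi_E,T]\phi+[\phi,T]\chi_E\phi,$$
so (b) and \eqref{Uq} give $\|[b,T]\|\le K_G/R+C/\log R$. For large $R$ this contradicts \eqref{graph}.\qed

\subsection{Proof of Theorem \ref{cz}}
Assume \eqref{ker}, and normalize $Q$ to be the unit cube. Divide $\ka Q$ into $J^n$ equal cubes $P_i$, with $J$ large. If $P_i\times P_j$ meets $\{|x-y|>1/\ka\}$, then $P_i$ and $P_j$ are separated. Moreover, $K$ oscillates by at most $\delta_J$ on $P_i\times P_j$ and on $P_j\times P_i$, where $\delta_J\to0$ as $J\to\infty$, uniformly in $Q$. For such a pair, \eqref{blocks} gives
\begin{align*}
\int_{P_i\cap E}\int_{P_j\setminus E}|K(x,y)|\,dy\,dx&\le|\langle T\chi_{P_j\setminus E},\chi_{P_i\cap E}\rangle|+2\delta_J|P_i||P_j|\\
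&\le\|[\chi_E,T]\|_{\ka Q}+2\delta_J|P_i||P_j|.
\end{align*}
The same bound holds for $K(y,x)$. Summing over the pairs, we get
$$c\le2J^{2n}\|[\chi_E,T]\|_{\ka Q}+4\delta_J\ka^{2n}.$$
Fixing $J$ large enough yields \eqref{iso}.

Conversely, assume that \eqref{iso} holds with constants $\ka,c$, while \eqref{ker} fails for every choice of constants. Let $Q$ be the unit cube centred at the origin. After rescaling, we obtain operators $T_k$ with kernels $K_k$, and sets $E_k$ with $|E_k\cap Q|=\frac12$, such that
$$\int_{kQ\cap E_k}\int_{kQ\setminus E_k}W_k(x,y)\chi_{\{|x-y|>1/k\}}\,dy\,dx\le\frac1k,$$
where $W_k(x,y)=|K_k(x,y)|+|K_k(y,x)|$. Each $T_k$ satisfies \eqref{iso} and the kernel estimates with the constants of $T$.

Passing to a subsequence, we may assume that $W_k\to W$ locally uniformly off the diagonal (by the Arzel\`a-Ascoli theorem), and that $\chi_{E_k}\to u$ weak-$*$ in $L^\infty$. Then $\chi_{E_k}(x)\chi_{E_k^c}(y)\to u(x)(1-u(y))$ weak-$*$ on $\R^{2n}$. Hence
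$$u(x)\big(1-u(y)\big)W(x,y)=0\quad\text{a.e.}$$
Since $0\le u\le1$ and $\int_Qu=\frac12$, there is a set $E$ with
$$\{u=1\}\subset E\subset\{u>0\},\qquad|E\cap Q|=\tfrac12.$$
Then $W=0$ a.e. on $E\times E^c$.

Given $\theta>0$, choose compact sets $F\subset\ka Q\cap E$ and $F'\subset\ka Q\setminus E$ with $|\ka Q\setminus(F\cup F')|\le\theta$. By \eqref{iso} and Lemma \ref{cut}(a),
$$c\le\|[\chi_E,T_k]\|_{\ka Q}\le\int_F\int_{F'}W_k+4\|T\|\ka^{n/2}\theta^{1/2}.$$
The sets $F$ and $F'$ are at positive distance, so the integral tends to $0$ as $k\to\infty$. For small $\theta$ this is a contradiction.\qed

\subsection{Proof of Theorem \ref{mult}}
Throughout this subsection, $Q$ is the unit cube centred at the origin. Conjugating $T$ by a dilation dilates $\si$, and conjugating by a character translates $\si$. The latter operation changes neither $\|[b,T]\|$ nor $\|[b,T]\|_A$.

\smallskip
\emph{Necessity of \eqref{sym}.} By dilation invariance, it suffices to bound the supremum in \eqref{sym} from below for $\rho=2$, in terms of $\ka$, $c$ and $\|T\|$.

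Let $b=e^{2\pi ix_1}$ and $d=\si-\si(\cdot+e_1)$. Then $[b,T]f=b\,(d\widehat f\,)^\vee$, and $\int_Q|b-z|\ge1$ for every $z$. So \eqref{poin} gives a function $f$ with $|f|\le\chi_{\ka Q}$ and $\|d\widehat f\,\|_2\ge c'$.

Fix $\psi\in C_c^\infty$ equal to $1$ on $\ka Q$. Then $|\widehat f|^2\le C|\widehat f|^2*|\widehat\psi|$. Since $\widehat\psi$ decays rapidly,
$$\|d\widehat f\,\|_2^2\le C\sup_{\zeta\in\R^n}\int_{\zeta+Q}|d|^2\le C\|\si\|_\infty\sup_{\ell_P=2}\int_P|\si-\si_P|.$$
This proves \eqref{sym}.

\smallskip
\emph{Sufficiency of \eqref{sym}.} We first record a consequence of \eqref{Uq}. If $0<|D|<\infty$ and $M\chi_D\le\theta<1$ on a set $D'$, then
\begin{equation}\label{tail}
\|\chi_{D'}T\chi_D\|\le\frac C{\log(1/\theta)}.
\end{equation}
Indeed, $\phi=\big(1+\log M\chi_D/\log(1/\theta)\big)_+$ equals $1$ a.e. on $D$ and $0$ on $D'$. Thus $\chi_{D'}T\chi_D=-\chi_{D'}[\phi,T]\chi_D$, and \eqref{tail} follows from \eqref{Uq} and \eqref{cr}.

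Suppose that \eqref{sym} holds but $T$ is not isoperimetric. After dilating and translating the symbol, we obtain multipliers $T_k$ with symbols $\si_k$, and sets $E_k$, such that
$$|E_k\cap Q|=\tfrac12,\qquad\|[\chi_{E_k},T_k]\|_{kQ}\le\tfrac1k,\qquad\int_Q|\si_k-(\si_k)_Q|\ge c_0>0.$$
All $T_k$ satisfy \eqref{tail} with the same constant. We may assume that $\si_k\to\si_\infty$ weak-$*$. Let $T_\infty$ be the multiplier with symbol $\si_\infty$.

\smallskip
\emph{Step 1: the limit operator is not local.} For $\varphi\in C_c^\infty$, the functions $T_k\varphi$ are bounded in the Sobolev space $W^{1,2}$. By \eqref{tail}, their $L^2$ norms outside $B(0,R)$ are $O(1/\log R)$, uniformly in $k$. So they form a precompact set in $L^2$, and $T_k\varphi\to T_\infty\varphi$ in $L^2$. It follows that $\si_k\to\si_\infty$ in $L^2_{\rm loc}$, and that $T_k\to T_\infty$ and $T_k^t\to T_\infty^t$ strongly.

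In particular, $\si_\infty$ is not constant. Being bounded, it is not a polynomial, so the convolution kernel of $T_\infty$ is not supported at the origin. Fix disjoint compact sets $F,F'$ and functions $|f|\le\chi_F$, $|g|\le\chi_{F'}$ with
\begin{equation}\label{nonloc}
\langle T_\infty f,g\rangle\ne0.
\end{equation}
For $D\subset F$ we have $M\chi_D\le C|D|$ on $F'$. Hence \eqref{tail} provides a non-decreasing function $\beta$, with $\beta(t)\to0$ as $t\to0$, such that
\begin{equation}\label{thin}
\|\chi_{F'}T_k\chi_D\|\le\beta(|D|)\qquad(D\subset F).
\end{equation}
By strong convergence, this also holds for $k=\infty$.

\smallskip
\emph{Step 2: almost invariant sets have constant limits.} Consider sets $A_k$, indexed by an infinite set of integers $k$. Call them almost invariant if $\|[\chi_{A_k},T_k]\|_{RQ}\to0$ for every $R$. We claim that if, in addition, $\chi_{A_k}\to u$ weak-$*$, then $u$ is constant.

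By \eqref{form} and Step 1, $[u,T_\infty]=0$. The translates of $u$ also commute with $T_\infty$, and therefore so does $U=u*e^{-|x|^2}$. If $u$ is not constant, then $U$ is a non-constant real analytic function, and its level sets have measure zero. Given $t>0$, we can then partition $\R^n$ into finitely many sets $D_j=U^{-1}(I_j)$, where the $I_j$ are intervals and $|D_j\cap F|\le t$. Multiplication by $\chi_{D_j}$ is a spectral projection of multiplication by $U$, so it commutes with $T_\infty$. By \eqref{thin} and the Cauchy-Schwarz inequality,
$$|\langle T_\infty f,g\rangle|\le\sum_j|\langle T_\infty(\chi_{D_j}f),\chi_{D_j}g\rangle|\le\beta(t)\|f\|_2\|g\|_2.$$
Letting $t\to0$ contradicts \eqref{nonloc}. This proves the claim.

\smallskip
\emph{Step 3: the constant can be made small.} By Step 2, a subsequence of $\chi_{E_k}$ converges weak-$*$ to $\frac12$. Suppose that the sets $A_k$ are almost invariant and that $\chi_{A_k}\to\alpha$ weak-$*$. By dominated convergence,
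$$\int_Q|Q\cap A_k\cap(A_k+y)|\,dy=\int_{Q\cap A_k}|A_k\cap(x-Q)|\,dx\to\alpha^2.$$
The first integrand is continuous in $y$. So there are $y_k\in Q$ such that $A_k'=A_k\cap(A_k+y_k)$ satisfies $|Q\cap A_k'|\to\alpha^2$.

The sets $A'_k$ are almost invariant. This follows from the translation invariance of $T_k$ and the identity
$$[b_1b_2,T_k]=b_1[b_2,T_k]+[b_1,T_k]b_2.$$
By Step 2, a subsequence of $\chi_{A_k'}$ converges weak-$*$ to $\alpha^2$. Iterating, we obtain almost invariant sets whose limit is an arbitrarily small constant $\alpha>0$.

\smallskip
\emph{Step 4: conclusion.} For such sets $A_k$, strong convergence and almost invariance give
$$\alpha\langle T_\infty f,g\rangle=\lim_k\langle T_kf,\chi_{A_k}g\rangle=\lim_k\langle T_k(\chi_{A_k}f),\chi_{A_k}g\rangle.$$
We have $|A_k\cap F|\to\alpha|F|$ and $|A_k\cap F'|\to\alpha|F'|$. By \eqref{thin}, the last limit is at most $\beta(2\alpha|F|)\,\alpha\,(|F||F'|)^{1/2}$ in modulus. Dividing by $\alpha$ and letting $\alpha\to0$, we contradict \eqref{nonloc}.\qed

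\section{Remarks and complements}\label{rem}

\begin{remark}
Inequality \eqref{poin} also yields the other usual necessity results, for every isoperimetric $T$ and complex $b$. Let $1<p,q<\infty$, and suppose that $T_b^m$ is bounded from $L^p$ to $L^q$.

If $q<p$, then letting $Q$ exhaust $\R^n$ shows that $b\in L^{mr}+\C$. If $p<q$, the case $r=1$ of \eqref{poin} gives
$$\frac1{|Q|}\int_Q|b-b_Q|\le C\ell_Q^{\alpha},\qquad\alpha=\frac nm\Big(\frac1p-\frac1q\Big).$$
So $b$ is H\"older continuous of order $\alpha$ when $\alpha\le1$, and constant when $\alpha>1$.

Next, a compact operator $S$ on $L^2$ satisfies $\|S\|_{\ka Q}=o(|Q|)$ when $|Q|\to0$, when $|Q|\to\infty$, and when $Q$ moves off to infinity. Indeed, the normalized test functions tend weakly to zero. Hence, if $T_b^m$ is compact, the mean oscillation of $b$ vanishes in these three regimes. The same observation, combined with \eqref{extreme}, shows that compact perturbations of isoperimetric operators are isoperimetric.
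\end{remark}

\begin{remark}\label{nondeg}
Suppose that for every cube $Q$ there are a set $Q^*\subset Q$ with $|Q^*|\ge\frac34|Q|$ and a translate $Q'\subset\ka Q$ of $Q$, at distance at least $\ell_Q$ from $Q$, such that $|K|\ge c/|Q|$ on $Q'\times Q^*$. Then \eqref{ker} holds. Indeed, $Q^*$ meets each of $E$ and $E^c$ in measure at least $\frac14|Q|$, and one of these two sets fills half of $Q'$.

The non-degeneracy condition of \cite{H} requires that for all $y$ and $\rho>0$ there be $x$ with $|x-y|\ge\rho$ and $|K(x,y)|\ge c\rho^{-n}$. Taking $y$ to be the centre of $Q$ and $\rho$ a large multiple of $\ell_Q$, we get the property above with $Q^*=Q$.

That condition is not necessary. On the line, consider
$$K(x,y)=\frac{xy}{(x^2+y^2)(x-y)}=\frac1{2(x-y)}-\frac{x-y}{2(x^2+y^2)}.$$
This is the kernel of a Calder\'on-Zygmund operator with $\omega(t)=Ct$; the last term is bounded on $L^2$ by Hilbert's inequality. Since $K(x,0)=K(0,y)=0$, both $K$ and its transpose are degenerate. Nevertheless, the property above holds with $Q^*=\{y\in Q:|y|\ge\ell_Q/8\}$ and with $Q'$ the translate of $Q$ by $3\ell_Q$ away from the origin.
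\end{remark}

\begin{example}\label{lp}
On the line, take signs $\e_k=\pm1$ and the Littlewood-Paley multiplier
$$\si(\xi)=\sum_{k\in\mathbb Z}\e_k\chi_{[2^k,2^{k+1})}(|\xi|).$$
If $\e_{k-1}\ne\e_k$, then $\si$ has mean oscillation $1$ on every interval centred at $2^k$ of length at most $2^k$. If $\e_k$ is constant for large $k$, then $\si$ is constant outside a bounded set, and \eqref{sym} fails. By Theorems \ref{unw} and \ref{mult}, the commutators of this operator characterize $BMO$ if and only if $\e_k$ changes sign infinitely often as $k\to+\infty$, however rarely.
\end{example}

\begin{example}\label{kato}
Theorems \ref{main} and \ref{unw} hold for finite families of operators, with every commutator norm replaced by the sum over the family. In the proofs, one applies Lemma \ref{cut}(c) to each member, and records in the colour of $P_i$ which member is used.

Let $n\ge2$, let $L=-\operatorname{div}(\mathcal A\nabla)$ be an elliptic operator with bounded measurable complex coefficients, and let $T=\nabla L^{-1/2}$. By the solution of Kato's problem \cite{AHLMT}, $\|L^{1/2}u\|_2\simeq\|\nabla u\|_2$. By \cite{AM}, $T$ satisfies \eqref{U}. If $b\in L^\infty$, $u\in C_c^\infty$ and $g\in L^2$ is divergence free, then
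$$\langle[b,T]L^{1/2}u,g\rangle=\int b\,\nabla u\cdot g.$$
By the div-curl description of $BMO$ in \cite{CLMS}, $\|b\|_{BMO}$ is comparable to the supremum of the last integral over $\|\nabla u\|_2,\|g\|_2\le1$. Thus condition (iii) of Theorem \ref{unw} holds. Consequently, $\nabla L^{-1/2}$ satisfies the Bloom lower bounds of all orders, for all $A_p$ weights.
\end{example}

\begin{remark}
Assumption \eqref{U} cannot be dropped from Theorem \ref{mult} or from Theorem \ref{unw}. For the former, the symbol $\operatorname{sgn}\xi_1$ on $\R^2$ satisfies \eqref{sym}, but the operator commutes with every bounded function of $x_2$.

For the latter, take three dyadic lattices $\mathcal D_j$ on $\R$ such that every interval lies in an interval of comparable length from one of them. Let $h_I$ be the Haar functions. Let $e_{I,j}$ be the $L^2$ normalized characteristic functions of pairwise disjoint subsets of $[0,1]$, and set
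$$Tf=\sum_{j=1}^3\sum_{I\in\mathcal D_j}\langle f,h_I\rangle e_{I,j}.$$
For bounded $b$ we have $[b,T]^te_{I,j}=(z-b)h_I$, where $z=\int be_{I,j}^2$. Hence $\|b\|_{BMO}\le C\|[b,T]\|$. However, $\|[\chi_E,T]\|_{\ka Q}=0$ whenever $\ka Q$ is disjoint from $[0,1]$, so $T$ is not isoperimetric. For general operators, Bloom's lower bound is therefore strictly stronger than the unweighted one.
\end{remark}

\end{document}
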